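\documentclass[10pt]{amsbook}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\sC}{\mathcal{C}}\newcommand{\sD}{\mathcal{D}}\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}\newcommand{\sT}{\mathcal{T}}\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}\newcommand{\sY}{\mathcal{Y}}\newcommand{\OO}{\mathcal{O}}
\renewcommand{\AA}{\mathbb{A}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ol}{\overline}\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\SH}{\mathbf{SH}}\newcommand{\Shv}{\mathbf{Shv}}\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\MSm}{\mathbf{\underline{M}Sm}}\newcommand{\MH}{\mathbf{\underline{M}H}}
\newcommand{\MSH}{\mathbf{\underline{M}SH}}
\newcommand{\MDA}{\mathbf{\underline{M}DA}^{\mathrm{eff}}}
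\newcommand{\one}{\mathbf{1}}\newcommand{\id}{\mathrm{id}}\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Th}{Th}\DeclareMathOperator{\fib}{fib}

\newtheorem{lemm}{Lemma}[chapter]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}\newtheorem{warn}[lemm]{Warning}

\begin{document}
\title{Localisation and the six operations for motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Morel--Voevodsky localisation theorem for Kelly and Miyazaki's homotopy category $\MH(\sS)$, over an arbitrary quasi-compact separated modulus pair $\sS$.

We deduce that the $\PP^1$-stable categories $\MSH(\sS)$ carry Grothendieck's six operations. Poincar\'e duality holds for every finite type morphism with smooth interior, whatever the singularities of the total space and the multiplicities of the modulus.

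These categories are not $\AA^1$-invariant in general, and they contain the stable motivic homotopy category of the interior as a full monoidal subcategory. The proofs use no resolution of singularities, and apply to mixed characteristic and non-Noetherian bases.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textbf{Background.} Swan conductors, irregular singularities and Hodge cohomology are not $\AA^1$-invariant, so Voevodsky's motives miss them. Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY} built a larger category of motives over a field out of \emph{modulus pairs} $\sX=(\ol X,X^\infty)$. Here $X^\infty$ is an effective Cartier divisor on $\ol X$, which serves as a bound for ramification on the \emph{interior} $X^\circ=\ol X\setminus X^\infty$.

Kelly and Miyazaki \cite{KM} developed the geometry of modulus pairs over a general base pair $\sS$. The first goal they name is a homotopy category $\MH(\sS)$ with a localisation theorem. In the $\AA^1$-invariant theory, localisation \cite[\S3, Thm.~2.21]{MV} is the main input for the six operations \cite{Ayo07}, \cite{CD}.

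Two obstacles appear with modulus. First, coherent cohomology with support in a closed subscheme $Z$ remembers every infinitesimal neighbourhood of $Z$, so one cannot glue along $Z$ and its usual open complement. Second, Ayoub's construction of the six operations relies on $\AA^1$-invariance.

\textbf{The current work.} One construction removes both obstacles. To a modulus pair $\sS$ and a scheme $T$ over $S^\circ$ we attach the sheaf
\[ \sS_T:\ \sY\longmapsto\{\text{morphisms }\sY\to\sS\text{ together with a lift }Y^\circ\to T\}. \]
One can picture it as a compactification of $T$ whose new boundary has infinitesimally small multiplicity. If $Z\subseteq S^\circ$ is closed, then $\sS_Z$ is the closure of $Z$ with the induced modulus. Its correct open complement is $\sS_U$, where $U=S^\circ\setminus Z$. Moreover $\sS_{\AA^1}$ is contractible, although the pair $(\AA^1,\varnothing)$ is not.

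All schemes in this work are quasi-compact and separated. There is no other hypothesis on $\sS$ in the following statements.

\begin{main}[Thm.~\ref{theo:localisation}, Cor.~\ref{coro:coefficients}]\label{main:A}
Let $Z\subseteq S^\circ$ be a closed subscheme with quasi-compact complement $U$. Write $i:\sS_Z\to\sS$ and $j:\sS_U\to\sS$. Then $i_*$ identifies $\MH(\sS_Z)$ with the full subcategory of those $F\in\MH(\sS)$ for which $j^*F$ is contractible. For every $F\in\MH(\sS)$,
\[ F\sqcup_{j_\sharp j^*F}\sS_U\ \xrightarrow{\ \sim\ }\ i_*i^*F. \]
For $\MSH$, and for the \'etale motives $\MDA$ of \cite{KM}, the functor $i_*$ is fully faithful and $j_\sharp j^*\to\id\to i_*i^*$ is a cofibre sequence.
\end{main}

\begin{main}[Thm.~\ref{theo:six}]\label{main:B}
The categories $\MSH(\sS)$ form a six functor formalism on the category of modulus pairs. The adjunction $f_!\dashv f^!$ is defined for every finite type morphism whose interior $f^\circ$ is of finite presentation. The functor $f_!$ commutes with arbitrary base change and satisfies the projection formula. Moreover:
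\begin{enumerate}
\item if $f$ is proper and minimal, then $f_!\simeq f_*$;
\item if $f^\circ$ is smooth, then $f^!\simeq\Th_f\otimes f^*$, where $\Th_f$ is the invertible Thom object of the tangent bundle of $f^\circ$.
\end{enumerate}
\end{main}

Part (2) imposes nothing at the boundary. For example, raising the ramification bound, $(\ol X,D')\to(\ol X,D)$, behaves exactly like an open immersion. Consequences include descent for abstract blowups of the interior, and Gysin sequences with no transversality hypothesis, Cor.~\ref{coro:descent}, Cor.~\ref{coro:gysin}.

\begin{main}[Thm.~\ref{theo:comparison}]\label{main:C}
There are fully faithful, symmetric monoidal, colimit preserving functors $\omega^*:\bH(S^\circ)\to\MH(\sS)$ and $\omega^*:\SH(S^\circ)\to\MSH(\sS)$. The latter commutes with $f^*$, $f_*$ and $f^!$, and has a left adjoint which commutes with $f^*$, $f_!$ and $\otimes$.
\end{main}

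Two features of these statements are forced. No other open complement works in Thm.~\ref{main:A}, Rem.~\ref{rema:forced}. The tensor product in Thm.~\ref{main:B} comes from the categorical product of modulus pairs, and the projection formula is false for the traditional box product, Warning~\ref{warn:box}.

\textbf{Future directions.} We work without transfers, and prove nothing about the categories defined using relative cycles in \cite{KM}. Over $\ZZ_p$, Thm.~\ref{main:A} provides a functor $i^*j_*$ from characteristic zero to characteristic $p$. It would be interesting to know whether it turns irregularity into wild ramification.

\textbf{Definitions.} We follow \cite{KM}. An \emph{ambient morphism} $\sX\to\sY$ is a morphism $f:\ol X\to\ol Y$ with $X^\infty\geq f^*Y^\infty$. It is \emph{minimal} if equality holds. An \emph{abstract admissible blowup} is a minimal proper ambient morphism which is an isomorphism on interiors. Inverting these gives the category $\bM$ of modulus pairs. A morphism of $\bM$ is \emph{of finite type}, or \emph{proper and minimal}, if it has an ambient model with that property.

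Zariski, Nisnevich and \'etale coverings in $\bM$ are generated, under composition and isomorphism, by minimal families which are such coverings on total spaces. The site $\MSm_\sS$ consists of the finite type $\sX\to\sS$ with $X^\circ\to S^\circ$ smooth. Put $\bcube=(\PP^1,\infty)$. Then $\MH(\sS)$ is the $\infty$-category of $\bcube$-invariant Nisnevich sheaves of spaces on $\MSm_\sS$. We get $\MSH(\sS)$ from its pointed objects by inverting $(\PP^1,\varnothing)$. The category $\MDA(\sS)$ consists of $\bcube$-invariant \'etale hypersheaves with values in $D(\QQ)$.

\textbf{Connection to other works.} As far as we know, no proof of the localisation theorem proposed in \cite{KM} has appeared. Our proof follows the outline of Morel--Voevodsky, as presented by Hoyois \cite[\S4]{Hoy}; see Magen \cite{Mag} for an axiomatic treatment. The new geometric input is Lem.~\ref{lemm:presentation} and Lem.~\ref{lemm:liftCoverings}--\ref{lemm:extend}. For Thm.~\ref{main:B} we use the theorem of Voevodsky, Ayoub and Cisinski--D\'eglise, and the extension theorem of Liu--Zheng and Mann.

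Kelly--Saito \cite{KS} proved a smooth blowup formula for motives with modulus over a field. Koizumi--Miyazaki--Saito \cite{KMS} proved blowup and Gysin sequences in a homotopy theory of normal crossings pairs with rational multiplicities over a base scheme. These results assume transversality to the modulus. Letting multiplicities tend to zero is an idea which appears in \cite{KMS}, in the comparison with log motives. For motives with transfers over a field with resolution of singularities, a monoidal embedding as in Thm.~\ref{main:C} is \cite[Cor.~6.3.4]{KMSY}.

Very recently, R.~Zhang \cite{RZ} and B.~Zhang \cite{BZ} constructed six operations for the non-$\AA^1$-invariant motivic spectra of Annala--Hoyois--Iwasa. That theory lives on schemes, carries no ramification bounds, and does not satisfy localisation. In exchange it sees nilpotent thickenings, which ours does not. We do not use their results.

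\textbf{Outline.} Chapter~\ref{chap:pairs} introduces the sheaves $\sS_T$. Chapter~\ref{chap:homotopy} builds homotopy categories over them, and contracts $\sS_{\AA^1}$. Chapter~\ref{chap:localisation} proves localisation. Its key point is that the modulus condition spreads out from a closed subscheme of the interior, Lem.~\ref{lemm:extend}. Chapter~\ref{chap:six} constructs the six operations. Chapter~\ref{chap:comparison} contains Thm.~\ref{main:C} and examples. The appendix collects the formal results we need.

\chapter{Modulus pairs and their interiors}\label{chap:pairs}

\section{Recollections}

To keep sites small, we bound the size of all rings by a fixed uncountable cardinal. We will use the following results of \cite{KM}.
\begin{enumerate}
\item[(R1)] Every morphism of $\bM$ becomes ambient after an abstract admissible blowup of its source, and $\sX\mapsto X^\circ$ is faithful \cite[Prop.~1.22, Lem.~1.27]{KM}. Faithfulness is our reason for assuming separatedness.
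\item[(R2)] The category $\bM$ has finite limits, and $\sX\mapsto X^\circ$ preserves them. For ambient morphisms, $\sT\times_\sS\sX$ has a total space which is proper over $\ol T\times_{\ol S}\ol X$ \cite[Constr.~1.30, Thm.~1.40]{KM}.
\item[(R3)] The Zariski, Nisnevich and \'etale topologies are subcanonical. Every covering of $\sX$ is refined by a covering of the total space of one abstract admissible blowup of $\sX$ \cite[Cor.~4.21, Cor.~4.22]{KM}.
\item[(R4)] Every Zariski (resp.\ Nisnevich) covering of $X^\circ$ is refined by the interior of a Zariski (resp.\ Nisnevich) covering of $\sX$ \cite[Prop.~4.28, Prop.~4.31]{KM}.
\item[(R5)] If $X^\infty$ is principal, then $\sX\times\bcube$ is isomorphic over $\sX$ to the box product $(\ol X\times\PP^1,\,X^\infty\times\PP^1+\ol X\times\infty)$ \cite[Prop.~7.9]{KM}.
\end{enumerate}
By (R1) and (R2), finite type morphisms are stable under composition and base change, and $f$ is of finite type whenever $gf$ is.

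For a nonzero divisor $g$ in a ring $R$, we abbreviate $(\Spec R,(g))$ to $(R,g)$.

\begin{defi}
Let $h_1,\dots,h_m\in R$ generate the unit ideal of $R[1/g]$. Blowing up $(h_1,\dots,h_m)$ gives an abstract admissible blowup of $(R,g)$. Its charts form the \emph{standard covering} $\{(R_k,g)\}_k$ attached to the $h_k$. Here $R_k\subseteq R[1/gh_k]$ is generated over $R$ by the $h_l/h_k$, and $R_k[1/g]=R[1/gh_k]$.
\end{defi}

\section{The sheaves $\sS_T$}

\begin{defi}\label{defi:base}\ 
\begin{enumerate}
\item A \emph{base} is a pair $B=(\sS,T)$, with $\sS$ a modulus pair and $T$ a finite type $S^\circ$-scheme. A morphism $(\sS',T')\to(\sS,T)$ is a morphism $\sS'\to\sS$ together with a morphism $T'\to T$ over $S'^\circ\to S^\circ$.
\item Such a morphism is \emph{smooth} if $\sS'\to\sS$ is of finite type and $T'\to T$ is smooth.
\item We identify a modulus pair $\sS$ with the base $(\sS,S^\circ)$. We write $\sS_T$, or just $B$, for the presheaf $\hom(-,B)$ on $\bM$. It is an \'etale sheaf by (R3).
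\item $\MSm_B\subseteq\bM/B$ is the full subcategory of modulus pairs which are smooth over $B$.
\end{enumerate}
\end{defi}

Bases have fibre products, computed componentwise, and passing to sheaves preserves them.

\begin{lemm}\label{lemm:proper}
If $T\to S^\circ$ is proper, then $\sS_T$ is a modulus pair with interior $T$, proper and minimal over $\sS$. Every proper minimal morphism to $\sS$ has this form.
\end{lemm}

\begin{proof}
Let $\sT\to\sS$ be proper, minimal and ambient. The map $\sT\to\sS_{T^\circ}$ is injective by (R1). Suppose given an ambient $\sY\to\sS$ and a lift $Y^\circ\to T^\circ$. The scheme theoretic closure of its graph in $\ol Y\times_{\ol S}\ol T$ is an abstract admissible blowup of $\sY$. It maps ambiently to $\sT$, because $T^\infty$ is pulled back from $\ol S$. So $\sT=\sS_{T^\circ}$.

Now let $T\to S^\circ$ be proper. By Nagata's theorem \cite[Tag 0F41]{Stacks}, $T$ is a schematically dense open in a proper $\ol S$-scheme $\ol T$. The open immersion $T\to\ol T\times_{\ol S}S^\circ$ is proper and dense, hence an isomorphism. So $(\ol T,S^\infty|_{\ol T})$ is a modulus pair with interior $T$.
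\end{proof}

In particular, $\MSm_B$ has binary products. Indeed, $\sX\times_B\sY=(\sX\times_\sS\sY)_{X^\circ\times_TY^\circ}$, and $X^\circ\times_TY^\circ$ is closed in $X^\circ\times_{S^\circ}Y^\circ$.

In general $\sS_T$ is not representable. However, it is always a quotient of smooth pairs. The idea is to adjoin an equation of the modulus as a new variable.

\begin{lemm}\label{lemm:presentation}
For any base $B=(\sS,T)$, every morphism from a modulus pair to $B$ factors Zariski locally through an object of $\MSm_B$.
\end{lemm}

\begin{proof}
By (R1) and (R4) we can assume that the source is $(R,g)$, that it maps ambiently to an affine open $(A,f)$ of $\sS$, and that its interior maps to an affine open $\Spec C\subseteq T$ lying over $A[1/f]$.

Choose generators $c_1,\dots,c_r$ of the $A[1/f]$-algebra $C$, and $n$ such that all $g^nc_l\in R[1/g]$ lie in $R$. Let $C'\subseteq C[y^{\pm1}]$ be the $A$-subalgebra generated by $y/f$ and the $y^nc_l$. Then $y\in fC'$ and $C'[1/y]=C[y^{\pm1}]$, so $(C',y)\in\MSm_B$. The homomorphism $C[y^{\pm1}]\to R[1/g]$ with $y\mapsto g$ sends $C'$ into $R$. This gives the factorisation.
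\end{proof}

\chapter{Homotopy categories}\label{chap:homotopy}

Until the end of Chapter~\ref{chap:six} we fix either the Nisnevich or the \'etale topology. We also fix whether ``sheaf'' means sheaf or hypersheaf of spaces. The proofs are the same in all four cases. Categories are $\infty$-categories.

\section{Sheaves over a base}

\begin{defi}
$\Shv(B)\subseteq\Shv(\bM)_{/B}$ is the full subcategory generated under colimits by $\MSm_B$.
\end{defi}

\begin{lemm}\label{lemm:sheaves}\ 
\begin{enumerate}
\item Restriction is an equivalence $\Shv(B)\simeq\Shv(\MSm_B)$.
\item $\Shv(B)$ contains every base which is smooth over $B$, and is closed under finite products in $\Shv(\bM)_{/B}$.
\item For any $g:B'\to B$, pullback induces $g^*:\Shv(B)\to\Shv(B')$. If $g$ is smooth, composition with $g$ induces a left adjoint $g_\sharp$, which satisfies base change and the projection formula.
\end{enumerate}
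\end{lemm}

\begin{proof}
(1) The members of a covering of an object of $\MSm_B$ lie in $\MSm_B$, and so do their fibre products. So $\MSm_B\to\bM/B$ is continuous and cocontinuous, and Lem.~\ref{lemm:sites} applies. (For continuity in the case of hypersheaves, recall that hypercompleteness can be tested on the small \'etale sites of all objects.)

(2) Let $B'\to B$ be smooth. By Lem.~\ref{lemm:presentation}, $B'$ is the colimit of the \v{C}ech nerve of $\coprod\sW\to B'$, where $\sW$ runs over $\MSm_{B'}$. The terms are coproducts of objects of $\MSm_{B'}$, and these are smooth over $B$. In particular $\Shv(B)$ contains the terminal object. It is closed under binary products because $\MSm_B$ is, and colimits are universal.

(3) The pullback of $\sX\in\MSm_B$ is a base which is smooth over $B'$, so (2) gives $g^*$. If $g$ is smooth, it sends $\MSm_{B'}$ into $\MSm_B$. The two formulas hold for the slices of any topos.
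\end{proof}

\section{The cube and the affine line}

\begin{defi}
$\MH(B)\subseteq\Shv(B)$ is the full subcategory of objects which are local for the projections $\sX\times\bcube\to\sX$, $\sX\in\MSm_B$. We write $L_\mot$ for the reflection. A \emph{motivic equivalence} is a morphism inverted by $L_\mot$. We use the same term for morphisms of presheaves on $\MSm_B$ whose sheafification is one.
\end{defi}

By (R5) and Zariski descent, the box product with $\bcube$ gives the same local objects. So for $B=\sS$ and the Nisnevich topology we recover the category of \cite{KM}.

Passing to colimits, $F\times\bcube\to F$ is a motivic equivalence for every $F\in\Shv(B)$. It follows that motivic equivalences are preserved by finite products, by $g^*$, and by $g_\sharp$. So $B\mapsto\MH(B)$ is a functor to presentably symmetric monoidal categories, for the cartesian product, and Lem.~\ref{lemm:sheaves}(3) holds for it. It also follows that the restrictions to $0$ and $1$ of a morphism $F\times\bcube\to F'$ are homotopic in $\MH(B)$.

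Write $\bH(T)$ for the Morel--Voevodsky category of $T$.

\begin{prop}\label{prop:line}
Let $B=(\sS,T)$. Then $\sS_{\AA^1_T}\to\sS_T$ is a motivic equivalence. The functor $V\mapsto\sS_V$ on $\Sm_T$ extends to a symmetric monoidal colimit preserving functor
\[ \omega^*:\bH(T)\to\MH(B), \]
naturally in $B$.
\end{prop}

\begin{proof}
A section of $\sS_{\AA^1_T}$ over $\sY\to B$ is an \emph{arbitrary} function $x$ on $Y^\circ$. A section of $\bcube$ is in particular a function $\lambda$ on $Y^\circ$. So $(x,\lambda)\mapsto\lambda x$ is a morphism $\sS_{\AA^1_T}\times\bcube\to\sS_{\AA^1_T}$. It connects the identity to the zero section, which proves the first claim.

The functor $V\mapsto\sS_V$ lands in $\Shv(B)$ by Lem.~\ref{lemm:sheaves}(2), and is natural in $B$. It preserves finite products and \v{C}ech nerves of coverings. By (R4) it sends Nisnevich coverings to epimorphisms. The universal property of $\bH(T)$ now gives $\omega^*$.
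\end{proof}

\section{Coefficients}

The terminal base is $(\Spec\ZZ,\varnothing)$. So Prop.~\ref{prop:line} makes the pointed categories $\MH_*(B)$ into algebras over $\bH_*(\ZZ)$, naturally in $B$.

\begin{defi}\label{defi:coefficients}
For a presentably symmetric monoidal $\bH_*(\ZZ)$-algebra $\sC$, put
\[ \bD(B)=\MH_*(B)\otimes_{\bH_*(\ZZ)}\sC. \]
We write $M(F)\in\bD(B)$ for the image of $F_+$, where $F\in\Shv(B)$.
\end{defi}

With Nisnevich sheaves and $\sC=\SH(\ZZ)$, this inverts $\PP^1$ \cite{Rob} and gives $\MSH$. With \'etale hypersheaves and $\sC=\bH_*(\ZZ)\otimes D(\QQ)$, it gives $\MDA$.

Tensoring with $\sC$ preserves any adjunction in which both functors are $\bH_*(\ZZ)$-linear and preserve colimits. Hence Lem.~\ref{lemm:sheaves}(3) also holds for $\bD$.

\chapter{Localisation}\label{chap:localisation}

\section{Closed subschemes of the interior}

This section contains the geometry. Recall from Lem.~\ref{lemm:proper} that for $Z\subseteq X^\circ$ closed, $\sX_Z$ is the scheme theoretic closure $\ol Z\subseteq\ol X$ with the induced modulus.

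\begin{lemm}[Lifting coverings]\label{lemm:liftCoverings}
Let $\sX$ be a modulus pair and $Z\subseteq X^\circ$ a closed subscheme.
\begin{enumerate}
\item Every abstract admissible blowup of $\sX_Z$ is dominated by the closure of $Z$ in an abstract admissible blowup of $\sX$.
\item Given a covering of $\sX_Z$, there is a covering $\{\sX_\beta\to\sX\}$ such that each $\sX_\beta\times_\sX\sX_Z$ is empty or factors through a member of the given covering.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \cite[Cor.~5.7.12]{RG}, the given morphism is dominated by the blowup of a finite type ideal $J\subseteq\OO_{\ol Z}$ which is the unit ideal on $Z$. Let $I$ be the ideal of $X^\infty$. Then $J\supseteq I^N\OO_{\ol Z}$ for some $N$. The preimage of $J$ in $\OO_{\ol X}$ is the union of its finite type subideals. One of these, say $J'$, contains $I^N$ and surjects onto $J$. The blowup of $J'$ is an abstract admissible blowup of $\sX$, and the closure of $Z$ in it is the blowup of $J$.

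(2) By (R3) and (1) we can assume the covering is a covering $\{\ol V_\alpha\to\ol Z\}$ of schemes. Let $H$ be the henselisation of $\ol X$ at a point $x$, or the strict henselisation in the \'etale case. Then $H\times_{\ol X}\ol Z$ is empty or (strictly) henselian local. In the second case it lifts to some $\ol V_\alpha$. As $\ol V_\alpha\to\ol Z$ is of finite presentation, the same alternative holds for an affine Nisnevich (resp.\ \'etale) neighbourhood of $x$. These neighbourhoods form the required covering.
\end{proof}

\begin{lemm}[Lifting objects]\label{lemm:liftObjects}
Let $B=(\sS,T)$, let $Z\subseteq T$ be a closed subscheme, and put $B_Z=(\sS,Z)$. Let $\sY=(R,g)\in\MSm_{B_Z}$ be ambient and of finite type over an affine open $(A,f)$ of $\sS$. Then $\sY$ has a standard covering such that every intersection of one or more members has the form $\sX\times_BB_Z$ with $\sX\in\MSm_B$.
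\end{lemm}

\begin{proof}
Smooth schemes lift Zariski locally along closed immersions \cite[Prop.~18.1.1]{EGA}. So $Y^\circ$ is covered by finitely many principal opens of the form $\Spec C\times_TZ$, where $C$ is an $A[1/f]$-algebra smooth over $T$. Take the associated standard covering, and consider a chart $(R_k,g)$ with its surjection $C\to R_k[1/g]$.

Lift $g$ to $\tilde g\in C$, and replace $C$ by $C[1/\tilde g]$. Choose generators $c_l$ of $C$ over $A[1/f]$, and $N$ such that every $\tilde g^Nc_l$ maps into $R_k$. Let $\tilde R\subseteq C$ be the $A$-subalgebra generated by $\tilde g/f$, the $\tilde g^Nc_l$, and lifts of finitely many generators of $R_k$. Then $\tilde R[1/\tilde g]=C$, and the image of $\tilde R$ in $R_k[1/g]$ is $R_k$. So $(\tilde R,\tilde g)\in\MSm_B$ lifts $(R_k,g)$.

An intersection of charts is a principal open of some $\Spec R_k$. It lifts to a principal open of $\Spec\tilde R$.
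\end{proof}

\begin{lemm}[The modulus condition spreads out]\label{lemm:extend}
Let $\sW\to\sS$ be any morphism, $\sX\to\sS$ a finite type morphism, and $Z\subseteq W^\circ$ a closed subscheme. Let $s:W^\circ\to X^\circ$ be an $S^\circ$-morphism such that $s|_Z$ is the interior of a morphism $\sW_Z\to\sX$. Then there is a Zariski covering $\{\sW_\beta\to\sW\}$ such that for each $\beta$, either $W_\beta^\circ$ misses $Z$, or $s|_{W_\beta^\circ}$ is the interior of a morphism $\sW_\beta\to\sX$.
\end{lemm}

\begin{proof}
We may pass to a Zariski covering of $\sW$, and discard members whose interior misses $Z$. By (R1) and Lem.~\ref{lemm:liftCoverings}(1), we can assume that all the given morphisms of modulus pairs are ambient. Localising on $\ol W$, we can assume that $\sW=(R,g)$ lies over an affine open $\Spec A\subseteq\ol S$, and that $\sW_Z=(R/J,g)$ maps to an affine open $(C,h)$ of $\sX$ of finite type over $A$.

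Cover $W^\circ$ by principal opens, each of which either misses $Z$ or is sent by $s$ into $\Spec C[1/h]$. After passing to the standard covering, $s$ is given by a homomorphism $s^*:C[1/h]\to R[1/g]$.

Let $c_1,\dots,c_r$ generate the $A$-algebra $C$. Put $a_0=g/s^*h$ and $a_l=s^*c_l$ for $l\geq1$. Then $s$ extends to an ambient morphism as soon as all $a_l$ lie in $R$. By hypothesis their images in $(R/J)[1/g]$ lie in $R/J$. So
\[ a_l=r_l+b_l/g^N,\qquad r_l\in R,\quad b_l\in J. \]
Take the standard covering attached to $g^N,b_0,\dots,b_r$. On the chart of $g^N$ all the $a_l$ are regular, so $s$ extends. On the interior of the chart of $b_l$, the element $b_l\in J$ is invertible, so this interior misses $Z$.
\end{proof}

\section{Direct image along a closed immersion}

For the rest of the chapter, fix a base $B=(\sS,T)$ and a closed subscheme $Z\subseteq T$ with quasi-compact complement $U$. Write
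\[ i:B_Z=(\sS,Z)\to B,\qquad j:B_U=(\sS,U)\to B. \]
For a $T$-scheme $W$ put $W_Z=W\times_TZ$. For $\sX\in\MSm_B$ put $\sX_Z=\sX\times_BB_Z\in\MSm_{B_Z}$. The right adjoint of $i^*$ is then $(i_*G)(\sX)=G(\sX_Z)$.

Let $\Shv(B)_Z\subseteq\Shv(B)$ consist of the $F$ with $j^*F$ contractible. Equivalently, $F(\sX)$ is contractible whenever $\sX_Z$ is empty. This is the closed subtopos complementary to $B_U$ \cite[\S7.3.2]{HTT}, and its reflection is
\[ L_ZF=F\sqcup_{F\times B_U}B_U. \]
This formula shows that $L_Z$ preserves motivic equivalences. Also, $j^*$ preserves both motivic equivalences and local objects, so $L_\mot$ preserves $\Shv(B)_Z$.

\begin{prop}\label{prop:exact}
The functor $i_*:\Shv(B_Z)\to\Shv(B)_Z$ is conservative and preserves colimits.
\end{prop}

\begin{proof}
Suppose $i_*$ inverts $G\to G'$. By Lem.~\ref{lemm:liftObjects} and \v{C}ech descent, $G\to G'$ is an equivalence on the affine pairs of that lemma. Every object of $\MSm_{B_Z}$ has a finite open covering by such pairs, and their intersections are of the same kind. So $G\to G'$ is an equivalence.

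The category $\Shv(B)_Z$ is the category of sheaves on $\MSm_B$ for a finer topology. Its coverings arise from the old ones by deleting some members $\sX_\beta$ with $(\sX_\beta)_Z$ empty. For this topology $\sX\mapsto\sX_Z$ is continuous, since $i_*$ lands in $\Shv(B)_Z$. It is cocontinuous by Lem.~\ref{lemm:liftCoverings}(2). Now apply Lem.~\ref{lemm:sites}.
\end{proof}

\section{The localisation theorem}

\begin{prop}\label{prop:key}
For every $F\in\Shv(B)$, the morphism $L_ZF\to i_*i^*F$ is a motivic equivalence.
\end{prop}

\begin{proof}
As functors to $\Shv(B)_Z$, both sides preserve colimits, Prop.~\ref{prop:exact}. Colimits there are obtained by applying $L_Z$ to colimits in $\Shv(B)$, so they preserve motivic equivalences. Hence we can assume $F=\sX\in\MSm_B$.

We work with presheaves on $\MSm_B$. Put $P(\sW)=\hom_B(\sW,\sX)$ if $\sW_Z\neq\varnothing$, and $P(\sW)=*$ otherwise. Put $Q(\sW)=\hom_B(\sW_Z,\sX)$. The morphism in the statement is the sheafification of $P\to Q$.

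\textit{Step 1: good sections.} A section $t\in Q(\sY)$ gives a smooth $Y^\circ$-scheme $V=X^\circ\times_TY^\circ$ with a section $t^\circ$ over $Y^\circ_Z$. Call $t$ \emph{good} if there are an open $V'\subseteq V$ containing the image of $t^\circ$, and an \'etale $Y^\circ$-morphism $q:V'\to\AA^n_{Y^\circ}$ with $qt^\circ=0$. Good sections form a subpresheaf $Q'\subseteq Q$.

Such a $q$ exists Zariski locally on $Y^\circ$. Away from $Y^\circ_Z$ take $V'=\varnothing$. Near a point of $Y^\circ_Z$, take any \'etale coordinates $q$, and subtract a lift of $qt^\circ$ to $Y^\circ$. So $Q'\to Q$ is a local isomorphism by (R4).

Colimits of presheaves are universal, and $Q'$ is the colimit of its sections. It is therefore enough to show that
\[ \Phi_t:=P\times_Q\sY\to\sY \]
is a motivic equivalence for each good $t:\sY\to Q$.

\textit{Step 2: removing the modulus condition.} Let $V$ be any smooth $Y^\circ$-scheme with a section $u$ over $Y^\circ_Z$. For an arbitrary $Y^\circ$-scheme $W$, put
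\[ \phi(V,u)(W)=\begin{cases}\{s\in\hom_{Y^\circ}(W,V): s|_{W_Z}=u|_{W_Z}\}&\text{if }W_Z\neq\varnothing,\\ *&\text{if }W_Z=\varnothing.\end{cases} \]
Let $\Phi(V,u)\to\sY$ be the presheaf on $\MSm_B$ whose fibre over a morphism $\sW\to\sY$ is $\phi(V,u)(W^\circ)$. Note that $\sW\to\sY$ need not be smooth.

By (R1), $\Phi_t$ is a subpresheaf of $\Phi(X^\circ\times_TY^\circ,t^\circ)$. When $\sW_Z\ne\varnothing$, it consists of those $s$ which come from a morphism $\sW\to\sX$. For every $s$, the restriction to $W^\circ_Z$ comes from $\sW_Z\to\sY_Z\to\sX$. So the inclusion is a local isomorphism by Lem.~\ref{lemm:extend}.

\textit{Step 3: \'etale invariance.} Let $q:V'\to V$ be an \'etale $Y^\circ$-morphism with $qu'=u$. If $W$ is henselian local, then $W_Z$ is empty, or henselian local with the same closed point. So $\phi(V',u')(W)\to\phi(V,u)(W)$ is bijective. Both sides send cofiltered limits of affine schemes to colimits. Hence $\phi(V',u')\to\phi(V,u)$ is Nisnevich locally injective and surjective on every $Y^\circ$-scheme. By (R4), $\Phi(V',u')\to\Phi(V,u)$ is a local isomorphism.

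\textit{Step 4: contraction.} As $t$ is good, Steps 2 and 3 identify the sheafifications of $\Phi_t$ and $\Phi(\AA^n_{Y^\circ},0)$ over $\sY$. The formula $(s,\lambda)\mapsto\lambda s$ defines a morphism
\[ \Phi(\AA^n_{Y^\circ},0)\times\bcube\to\Phi(\AA^n_{Y^\circ},0). \]
At $\lambda=1$ it is the identity. At $\lambda=0$ it is the projection to $\sY$ followed by the zero section. So the projection is a motivic equivalence.
\end{proof}

For schemes, the next statement is proved by contracting $\AA^1$ with its multiplication. There is no multiplication $\bcube\times\bcube\to\bcube$, so we deduce it from Prop.~\ref{prop:key} instead.

\begin{coro}\label{coro:preserves}
The functor $i_*:\Shv(B_Z)\to\Shv(B)$ preserves motivic equivalences.
\end{coro}

\begin{proof}
By Prop.~\ref{prop:exact}, $L_\mot i_*$ preserves colimits as a functor to $\MH(B)\cap\Shv(B)_Z$. So it suffices to treat the projections $\sY\times\bcube\to\sY$. Since $i_*$ and $L_\mot$ preserve finite products, it suffices to show that $L_\mot i_*(B_Z\times\bcube)$ is contractible. This follows from the motivic equivalences
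\[ i_*i^*(B\times\bcube)\longleftarrow L_Z(B\times\bcube)\longrightarrow L_ZB=B.\qedhere \]
\end{proof}

\begin{theo}[Localisation]\label{theo:localisation}
The functor $i_*:\MH(B_Z)\to\MH(B)$ is fully faithful. Its essential image consists of the $F$ with $j^*F$ contractible. For every $F\in\MH(B)$, the canonical morphism
\[ F\sqcup_{j_\sharp j^*F}B_U\to i_*i^*F \]
is an equivalence, where the pushout and the functors are those of $\MH$.
\end{theo}

\begin{proof}
On sheaves we have $j_\sharp j^*F=F\times B_U$. By Prop.~\ref{prop:key} and Cor.~\ref{coro:preserves}, the morphisms of sheaves
\[ L_ZF\to i_*i^*F\to i_*L_\mot i^*F \]
are motivic equivalences. The last term is local, which proves the formula.

In particular, the unit $F\to i_*i^*F$ in $\MH(B)$ is an equivalence whenever $j^*F$ is contractible. This applies to $F=i_*G$. By the triangle identity, $i_*$ inverts the counit $i^*i_*G\to G$. As $i_*$ is conservative, the counit is an equivalence.
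\end{proof}

Taking $U=\varnothing$ shows that $\MH$ is invariant under nilpotent thickenings of the interior.

\begin{coro}\label{coro:coefficients}
For any $\sC$ as in Def.~\ref{defi:coefficients}, the functor $i_*:\bD(B_Z)\to\bD(B)$ is fully faithful and preserves colimits, and $j_\sharp j^*\to\id\to i_*i^*$ is a cofibre sequence.
\end{coro}

\begin{proof}
First consider $\MH_*$. The theorem identifies $i_*$ with the inclusion of $\ker j^*$. Since $j^*j_\sharp\simeq\id$, the reflection onto $\ker j^*$ is the cofibre of $j_\sharp j^*\to\id$.

The subcategory $\ker j^*$ is closed under colimits, so $i_*$ preserves colimits. It is also closed under smash product with any object. So $i_*G\wedge F\to i_*(G\wedge i^*F)$ is a morphism in $\ker j^*$ inverted by $i^*$, hence an equivalence. Thus all four functors are $\bH_*(\ZZ)$-linear and preserve colimits, and the statement survives tensoring with $\sC$.
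\end{proof}

\begin{rema}\label{rema:forced}
Every subsheaf of $\sS$ lies in $\MH(\sS)$, because $\bcube$ has a section. Moreover $i_*\varnothing=\sS_U$. Taking $F=\varnothing$ shows that the theorem fails for every subsheaf other than $\sS_U$.

For example, let $\sS=(\AA^1_k,\varnothing)$ and $Z=\{0\}$. Let $m>1$ be invertible in the field $k$. The $m$-th power map $(\AA^1,[0])\to\sS$ factors through $\sS_U$, but not through $(U,\varnothing)$ or any $(\AA^1,n[0])$ with $n\geq1$. So none of these modulus pairs can serve as the open complement.
\end{rema}

\chapter{The six operations}\label{chap:six}

In this chapter $\sC$ is an algebra over $\SH(\ZZ)$. For example, $\bD$ can be $\MSH$, or the $\PP^1$-stabilisation of $\MDA$. Then each $\bD(\sS,T)$ is stable, and $\omega^*$ extends to a symmetric monoidal functor $\SH(T)\to\bD(\sS,T)$.

\section{Varying the interior}

The point of this section is that, with $\sS$ held fixed, $T\mapsto\bD(\sS,T)$ is an $\AA^1$-invariant theory of the classical kind.

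\begin{prop}\label{prop:system}
Let $\sS$ be a modulus pair and $S^\circ\to S_0$ a morphism to a finite type $\ZZ$-scheme. Then
\[ \sD_\sS:\ V\longmapsto\bD(\sS,V\times_{S_0}S^\circ) \]
is a coefficient system over $S_0$, Def.~\ref{defi:system}. Every $g:\sS'\to\sS$ induces a morphism of coefficient systems $g^*:\sD_\sS\to\sD_{\sS'}$.
\end{prop}

\begin{proof}
Axiom (a) and the claim about $g$ follow from Lem.~\ref{lemm:sheaves}(3). For (b), the only object of $\MSm_{(\sS,\varnothing)}$ is empty, and the rest is Cor.~\ref{coro:coefficients}. Axiom (c) follows from Prop.~\ref{prop:line} and the projection formula.

For (d), let $f:V\to T$ be smooth with a section $s$. By Cor.~\ref{coro:coefficients}, $f_\sharp s_*\one$ is the image under $\omega^*$ of $V/(V\setminus s(T))$. This object is invertible in $\SH(T)$ by homotopy purity \cite[\S3, Thm.~2.23]{MV}.
\end{proof}

We will apply this using Noetherian approximation \cite[App.~C]{TT}. Any finitely presented $S^\circ$-scheme is pulled back from a finite type $S_0$-scheme, for a suitable $S^\circ\to S_0$. The model can be chosen proper, or smooth, if the original is.

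\section{Exceptional direct images}

\begin{defi}
Let $E$ be the class of finite type morphisms of $\bM$ whose interior is of finite presentation. Let $I\subseteq E$ consist of those whose interior is an open immersion, and $P\subseteq E$ of those which are proper and minimal.
\end{defi}

\begin{lemm}\label{lemm:factor}
The classes $I$, $P$, $E$ contain the isomorphisms and are stable under composition and base change. If $g$ and $gf$ lie in one of them, so does $f$. Morphisms in $I$ are monomorphisms. Every $f\in E$ can be written $f=pk$ with $k\in I$ and $p\in P$.
\end{lemm}

\begin{proof}
For $I$ and $E$, the stability properties follow from (R2) and the corresponding properties of schemes. By Lem.~\ref{lemm:proper}, $P$ consists of the $\sS_T\to\sS$ with $T\to S^\circ$ proper of finite presentation, which gives them for $P$. The claim about monomorphisms is (R1).

Let $\sX\to\sS$ be in $E$. By approximation and Nagata's theorem, $X^\circ$ is open in a proper finitely presented $S^\circ$-scheme $T$. The factorisation is $\sX\to\sS_T\to\sS$.
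\end{proof}

For $f:\sX\to\sS$ with smooth interior, let $\Th_f\in\bD(\sX)$ be the image under $\omega^*$ of the Thom space of the tangent bundle of $f^\circ$. It is invertible.

\begin{theo}\label{theo:six}
The functor $\sS\mapsto\bD(\sS)$ extends to a lax symmetric monoidal functor on the category of correspondences $\mathrm{Corr}(\bM,E)$. In particular, there are functors $f_!$ for $f\in E$ which are compatible with composition, commute with arbitrary base change, and satisfy the projection formula. Each $f_!$ has a right adjoint $f^!$, and:
\begin{enumerate}
\item $f_!\simeq f_*$ for $f\in P$;
\item if $f^\circ$ is smooth, then $f_\sharp\simeq f_!(-\otimes\Th_f)$ and $f^!\simeq\Th_f\otimes f^*$.
\end{enumerate}
\end{theo}

The functors $f_*$ and the internal homs exist by presentability, so this gives all six operations.

\begin{proof}
We check the three conditions of Thm.~\ref{theo:mann}.

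\textit{Morphisms in $I$.} These are smooth, so Lem.~\ref{lemm:sheaves}(3) applies.

\textit{Morphisms in $P$.} Let $p:\sS_T\to\sS$ be in $P$, and descend $T$ to a proper morphism $T_0\to S_0$. The bases $\sS_T$ and $(\sS,T)$ have the same sheaf and the same smooth site. So $p^*$ is pullback along $T_0\to S_0$ in $\sD_\sS$. By Thm.~\ref{theo:ayoub}(1), $p_*$ preserves colimits and satisfies the projection formula. By Lem.~\ref{lemm:morphism} applied to $g^*:\sD_\sS\to\sD_{\sS'}$, it commutes with base change along every $g:\sS'\to\sS$.

\textit{The mixed condition.} Let $k\in I$ and $p\in P$ have the same target, and let $k'$, $p'$ be their base changes along each other. Since $k$ and $k'$ are monomorphisms, base change shows that $k_\sharp$ and $k'_\sharp$ are fully faithful. Put $F=p_*k'_\sharp G$, so that $k^*F\simeq p'_*G$. The exchange morphism $k_\sharp p'_*G\to p_*k'_\sharp G$ is then the counit $k_\sharp k^*F\to F$, that is,
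\[ F\otimes k_\sharp\one\to F. \]
By the projection formula for $p$, this is $p_*$ applied to $k'_\sharp G\otimes k'_\sharp\one\to k'_\sharp G$. The latter is the counit $k'_\sharp k'^*k'_\sharp G\to k'_\sharp G$, which is an equivalence.

So the extension exists, and $f_!=p_*k_\sharp$ when $f=pk$. This proves (1). It also shows that $f_!$ preserves colimits, so $f^!$ exists.

\textit{Duality.} Let $f:\sX\to\sS$ have smooth interior. Descend $X^\circ$ to a smooth $S_0$-scheme and compactify it. This gives morphisms of bases
\[ \sX=(\sX,X^\circ)\xrightarrow{\ e\ }(\sS,X^\circ)\xrightarrow{\ k\ }(\sS,T)\xrightarrow{\ p\ }\sS. \]
Here $e$ is smooth, while $k$ and $p$ come from an open immersion and a proper morphism of $S_0$-schemes. Let $\Th\in\bD(\sS,X^\circ)$ be the Thom object of the tangent bundle, so $\Th_f=e^*\Th$. By Thm.~\ref{theo:ayoub}(2) for $\sD_\sS$ and the projection formula for $e$,
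\[ f_\sharp G=(pk)_\sharp e_\sharp G\simeq p_*k_\sharp(e_\sharp G\otimes\Th)\simeq p_*(ke)_\sharp(G\otimes\Th_f)=f_!(G\otimes\Th_f). \]
The formula for $f^!$ follows by taking right adjoints.
\end{proof}

\section{Descent and Gysin sequences}

An object $F\in\bD(\sS)$ defines a cohomology theory on \emph{all} pairs $f:\sX\to\sS$, by the mapping spectrum $F(\sX)=\mathrm{map}(\one,f^*F)$. On $\MSm_\sS$ this is $\mathrm{map}(M(\sX),F)$.

\begin{coro}\label{coro:descent}
Let $Z\to X^\circ$ be a closed immersion and $Y\to X^\circ$ a proper morphism which is an isomorphism outside $Z$, both of finite presentation. Then
\[ F(\sX)\simeq F(\sX_Y)\times_{F(\sX_{Y\times_{X^\circ}Z})}F(\sX_Z). \]
\end{coro}

\begin{proof}
Write $p$, $i$, $r$ for the morphisms to $\sX$ from $\sX_Y$, $\sX_Z$ and their fibre product. It suffices to show that $\id\to p_*p^*\times_{r_*r^*}i_*i^*$ is an equivalence on $\bD(\sX)$. By Cor.~\ref{coro:coefficients} this can be checked after $i^*$ and $j^*$. There it follows from proper and smooth base change.
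\end{proof}

\begin{coro}\label{coro:gysin}
Let $\sX\in\MSm_\sS$, and let $Z\subseteq X^\circ$ be a closed subscheme which is smooth over $S^\circ$, with normal bundle $N$ and complement $U$. Write $g:\sX_Z\to\sS$. Then there is a cofibre sequence in $\bD(\sS)$
\[ M(\sX_U)\to M(\sX)\to g_\sharp\,\omega^*\Th(N). \]
\end{coro}

\begin{proof}
Let $f:\sX\to\sS$ be the structural morphism, and apply $f_\sharp$ to $j_\sharp\one\to\one\to i_*\one$. By Thm.~\ref{theo:six},
\[ f_\sharp i_*\one\simeq f_!i_!i^*\Th_f\simeq g_\sharp(i^*\Th_f\otimes\Th_g^{-1})\simeq g_\sharp\,\omega^*\Th(N).\qedhere \]
\end{proof}

\chapter{Comparison with $\AA^1$-homotopy theory}\label{chap:comparison}

In this chapter we use Nisnevich sheaves, and $\bD=\MSH$.

\section{The interior}

\begin{theo}\label{theo:comparison}
For every base $B=(\sS,T)$, the functors $\omega^*:\bH(T)\to\MH(B)$ and $\omega^*:\SH(T)\to\MSH(B)$ are fully faithful. They have symmetric monoidal left adjoints $\omega_!$, induced by $\sX\mapsto X^\circ$. In the stable case, for morphisms $f$ of modulus pairs, $\omega_!$ commutes with $f^*$ and $f_!$, and $\omega^*$ commutes with $f^*$, $f_*$ and $f^!$.
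\end{theo}

\begin{proof}
The functor $V\mapsto(V,\varnothing)$ from schemes to $\bM$ is continuous and cocontinuous. So restriction along it preserves limits and colimits of sheaves. It sends $\sX_V$ to $V$, and $\bcube$ to $\AA^1$. Hence it induces functors $\omega_!:\Shv(B)\to\Shv(\Sm_T)$ and $\omega_!:\MH(B)\to\bH(T)$. These commute with colimits, finite products, $g^*$ and $g_\sharp$.

On sheaves, the right adjoint of $\omega_!$ sends $F$ to $\sX\mapsto F(X^\circ)$. It preserves colimits by (R4) and Lem.~\ref{lemm:sites}, and it sends $V$ to $\sS_V$. So the counit is an equivalence on representables, and therefore everywhere. This right adjoint also sends $\AA^1$-invariant sheaves to $\bcube$-invariant ones, so on $\bH(T)$ it is the functor $\omega^*$ of Prop.~\ref{prop:line}. This proves the unstable claim. Both adjoints are symmetric monoidal and preserve colimits, so the adjunction and its invertible counit survive pointing and tensoring with $\SH(\ZZ)$.

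Now $\omega_!$ is a morphism of coefficient systems $\sD_\sS\to\SH(-\times_{S_0}S^\circ)$. By Lem.~\ref{lemm:morphism} it commutes with $p_*$ for $p\in P$, and hence with $f_!=p_*k_\sharp$. Taking right adjoints, $\omega^*$ commutes with $f_*$ and $f^!$. It commutes with $f^*$ by Prop.~\ref{prop:line}.
\end{proof}

Combining this with Morel's theorem \cite{Mor} gives:

\begin{coro}
For a perfect field $k$, the endomorphism ring of the unit of $\MSH(k)$ is the Grothendieck--Witt ring $GW(k)$.
\end{coro}

\section{The modulus is visible}

We finish by checking that $\PP^1$-stabilisation has not erased the modulus. Nothing above depends on this section.

\begin{exam}
Let $k$ have characteristic zero. Kelly and Miyazaki \cite{KMHodge} construct sheaves $\underline{\mathrm M}\Omega^q$ on $\MSm_k$ with $\bcube$-invariant cohomology. On normal crossings pairs this cohomology is
\[ H^*\bigl(\ol X,\ \Omega^q(\log|X^\infty|)(X^\infty-|X^\infty|)\bigr). \]
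Multiplication by $c_1(\OO(1))\in H^1(\PP^1,\Omega^1)$ makes the complexes $R\Gamma(-,\underline{\mathrm M}\Omega^q)[q]$ into an object of $\MSH(k)$. Indeed, every pair is isomorphic to a normal crossings pair, where the required formula for $\sX\times\PP^1$ is the K\"unneth formula.

For $q=0$, the sections over $(\PP^1,n\infty)$ are the polynomials of degree $<n$, and those over $(\AA^1,\varnothing)$ are all polynomials. So for $n\geq1$ neither morphism in
\[ M(\AA^1,\varnothing)\to M(\PP^1,(n+1)\infty)\to M(\PP^1,n\infty) \]
is an equivalence, nor is their composite. By pullback, the same holds over any $\sS$ whose interior has a point of characteristic zero.
\end{exam}

\begin{exam}\label{exam:rigid}
Let $R$ be a complete discrete valuation ring of any characteristic, with uniformiser $\pi$ and fraction field $K$. Put $\sS_n=(R,\pi^n)$ for $n\geq1$. For $\sX\in\MSm_{\sS_n}$, let $\rho(\sX)$ be the Raynaud generic fibre of the $\pi$-adic completion of $\ol X\setminus(X^\infty-S_n^\infty|_{\ol X})$.

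The functor $\rho$ inverts abstract admissible blowups, and preserves finite products and Nisnevich coverings with their \v{C}ech nerves. It sends the cube to a closed disc, and $\PP^1$ to $\PP^1$. So it induces a symmetric monoidal functor from $\MSH(\sS_n)$ to Ayoub's category $\mathbf{RigSH}(K)$ \cite{Ayo15}. Since $\rho(\sS_{n+1})$ is empty, $M(\sS_{n+1})\to M(\sS_n)$ is not an equivalence.
\end{exam}

\begin{warn}\label{warn:box}
The box product $\boxtimes$, which adds moduli, gives a second tensor product on $\MSH$. It does not satisfy the projection formula.

Take $\sS=(\Spec R,\varnothing)$ with $R$ as in Example~\ref{exam:rigid}, and let $Z$ be the closed point. We have $i^*M(\sS_1)=0$, so the projection formula would give $i_*\one\boxtimes M(\sS_1)=0$. By localisation, $M(\sS_U)\boxtimes M(\sS_1)\simeq M(\sS_1)$. Now $\sS_U$ is a colimit of pairs $\sW$ with $\pi$ invertible on $W^\circ$, and for these $\rho(\ol W,W^\infty+(\pi))$ is empty. So pulling back to $\sS_1$ and applying $\rho$ sends the left side to zero and the right side to the unit, a contradiction.
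\end{warn}

\appendix
\chapter{Miscellanea}

\section{Restriction of sheaves}

Let $u:C\to C'$ be a functor of sites, and $u^*$ the restriction of presheaves. We call $u$ \emph{continuous} if $u^*$ preserves sheaves, and \emph{cocontinuous} if every covering sieve of an object $uX$ pulls back to a covering sieve of $X$. The following is standard, for sheaves as well as hypersheaves.

\begin{lemm}\label{lemm:sites}
If $u$ is continuous and cocontinuous, then $u^*$ preserves colimits of sheaves. If $u$ is also fully faithful, then so is the left adjoint of $u^*$.
\end{lemm}

\begin{proof}
On presheaves $u^*$ preserves limits and colimits. By cocontinuity it sends covering sieves to locally surjective monomorphisms. So it preserves local equivalences and, being left exact, locally $\infty$-connective morphisms. By continuity it therefore commutes with (hyper)sheafification. For the last claim, the unit is an equivalence on sheafified representables, and both functors preserve colimits.
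\end{proof}

\section{Coefficient systems}

\begin{defi}\label{defi:system}
Let $S_0$ be of finite type over $\ZZ$. A \emph{coefficient system} over $S_0$ is a contravariant functor $\sD$ from finite type $S_0$-schemes to stable presentably symmetric monoidal categories, such that:
\begin{enumerate}
\item[(a)] For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item[(b)] $\sD(\varnothing)=0$. For a closed immersion $i$ with complement $j$, the functor $i_*$ is fully faithful and $j_\sharp j^*\to\id\to i_*i^*$ is a cofibre sequence.
\item[(c)] For $\pi:\AA^1_V\to V$, the counit $\pi_\sharp\pi^*\to\id$ is an equivalence.
\item[(d)] For $f$ smooth with a section $s$, the object $f_\sharp s_*\one$ is invertible.
\end{enumerate}
A \emph{morphism} is a symmetric monoidal, colimit preserving natural transformation which commutes with the $f_\sharp$.
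\end{defi}

\begin{theo}[Voevodsky, Ayoub, Cisinski--D\'eglise]\label{theo:ayoub}
Let $\sD$ be a coefficient system and $p$ a proper morphism.
\begin{enumerate}
\item The functor $p_*$ preserves colimits, and satisfies base change and the projection formula.
\item If $k$ is an open immersion and $f=pk$ is smooth, then $f_\sharp\simeq p_*k_\sharp(-\otimes\Th)$, where $\Th$ is the Thom object of the tangent bundle of $f$.
\end{enumerate}
\end{theo}

\begin{proof}
This is \cite[Thm.~2.4.50]{CD}, extending \cite[Scholie 1.4.2]{Ayo07}. There, preservation of colimits by $p_*$ is among the axioms, so we recall why it is automatic. It holds for closed immersions by (b), and for $\PP^n_V\to V$ by purity \cite[Thm.~2.4.26]{CD}. Hence it holds for their composites, which we call projective.

For general $p:Y\to V$ use Noetherian induction on $Y$. By Chow's lemma there is a projective $\pi:Y'\to Y$, with $p\pi$ projective, which is an isomorphism outside a nowhere dense closed subscheme $i:Z\to Y$. The functor $K=\fib(\id\to\pi_*\pi^*)$ preserves colimits, and $K\simeq i_*i^*K$. So $p_*K\simeq(pi)_*i^*K$ and $(p\pi)_*\pi^*$ preserve colimits, and hence so does $p_*$.
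\end{proof}

The next lemma is also known, cf.\ \cite[Prop.~2.4.53]{CD}. We include a proof, since we need it for the canonical exchange morphism.

\begin{lemm}\label{lemm:morphism}
Let $\varphi:\sD\to\sD'$ be a morphism of coefficient systems, and $p$ a proper morphism. Then $\varphi p_*\to p_*\varphi$ is an equivalence.
\end{lemm}

\begin{proof}
For a closed immersion $i$, this can be checked after $i^*$ and $j^*$, where it is clear.

Let $\sE(V)$ be the category of triples $(F,F',F'\to\varphi F)$ with $F\in\sD(V)$ and $F'\in\sD'(V)$. Colimits, $\otimes$, $f^*$, $f_\sharp$ and, by the case just treated, $i_*$ are computed componentwise. So $\sE$ is a coefficient system. By adjunction,
\[ p_*(F,0)=\bigl(p_*F,\ \fib(\varphi p_*F\to p_*\varphi F)\bigr). \]
The projection formula in $\sE$ gives $p_*(F,0)\otimes(\one,0)\simeq p_*(F,0)$. So the second component vanishes.
\end{proof}

\section{Extension to correspondences}

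\begin{theo}[Liu--Zheng, Mann {\cite[Prop.~A.5.10]{Man}}; see also {\cite[Thm.~B]{CLL}}]\label{theo:mann}
Let $C$ be an ordinary category with finite limits, and let $I,P\subseteq E$ be classes of morphisms with the properties listed in Lem.~\ref{lemm:factor}. Let $D$ be a contravariant functor from $C$ to symmetric monoidal categories. Assume:
\begin{enumerate}
\item For $k\in I$, the functor $k^*$ has a left adjoint $k_\sharp$ satisfying base change and the projection formula.
\item For $p\in P$, the functor $p^*$ has a right adjoint $p_*$ satisfying base change and the projection formula.
\item For $k\in I$ and $p\in P$ with base changes $k'$, $p'$ along each other, the exchange morphism $k_\sharp p'_*\to p_*k'_\sharp$ is an equivalence.
\end{enumerate}
Then $D$ extends to a lax symmetric monoidal functor on $\mathrm{Corr}(C,E)$, with $k_!=k_\sharp$ and $p_!=p_*$.
\end{theo}

\end{document}
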